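\documentclass{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{iopams}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Resonant jumps induced by static tides]{Resonant jumps induced by static tides: all multipoles for the price of four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extreme-mass-ratio inspiral that crosses a tidal resonance $n:k:m$ receives jumps in its angular momentum and Carter constant. Gupta, Kakehi and Tanaka found the ratio of these jumps, so that for $m\neq0$ one determines the other. The remaining jump has so far been computed numerically. We evaluate it analytically for generic bound orbits of a Kerr black hole in a static vacuum tide, with electric and magnetic multipoles of any order. No expansion in spin, eccentricity, inclination or velocity is made. For $m=0$, where the ratio gives no information, the resonant Hamiltonian has a closed form in elliptic integrals and elementary functions. For $m\neq0$ the polar dependence has a closed form, and a finite recursion reduces every multipole to the same four radial numbers. These are given by explicit series with a geometric error bound.
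\end{abstract}

\section{Introduction}

Extreme-mass-ratio inspirals (EMRIs) will be followed by space-based detectors for about $10^5$ orbits, which makes them sensitive to weak external forces. The tide of a nearby body accumulates coherently when the orbital frequencies satisfy $n\omega_r+k\omega_\theta+m\omega_\phi=0$ with integers $n,k,m$~\cite{BYH}. Radiation reaction carries the orbit through such a resonance, and the constants of motion emerge with a phase-dependent jump, as they do at self-force resonances~\cite{FH}.

Gupta, Kakehi and Tanaka~\cite{GKT} showed that the jumps of the actions are proportional to the resonance integers. The jump in the Carter constant $Q$ then follows from that in the axial angular momentum $L$. Their relation leaves the common amplitude undetermined, and at $m=0$, where $\Delta L=0$, it says nothing about $\Delta Q$.

The amplitude has been obtained by numerical averaging over the orbit. References~\cite{PaperI,PaperII} provide fitting formulae for selected quadrupolar resonances. References~\cite{SH,SBH} express the jumps through numerically computed Teukolsky amplitudes, and also allow the perturber to move. The recent survey by Bonga {\it et al.}~\cite{Survey} treats a static electric quadrupole and, to reduce the cost, combines Kerr geodesics with the tidal metric of a non-rotating hole. On the analytic side, the tidally deformed Kerr metric is known~\cite{YG,LCF,Cocco}, and Ref.~\cite{Cocco} derives from it the secular shifts of special orbits. Analytic expansions of orbital Fourier coefficients have been developed for Schwarzschild geodesics~\cite{KKT}.

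In this paper we determine the amplitude itself, for every resonance and every static vacuum multipole of Kerr. We write the interaction Hamiltonian as a polynomial in radial and polar variables, up to a total derivative, and evaluate its averages in complex Mino time. Two of the tools are classical: the contour method for Fourier coefficients of elliptic functions~\cite{WW}, and the reduction to master integrals by integration by parts~\cite{CT}. The result is Eq.~\eqref{main}.

\section{Brief review of resonant motion in a static tide}

We use geometrized units and quantities per unit particle mass. Let $0<a<M$, and define
\begin{gather}
z=\cos\theta,\quad w=iaz,\quad \zeta=r-w,\quad \bar\zeta=r+w,\quad \Sigma=\zeta\bar\zeta,\nonumber\\
\Delta_r=r^2-2Mr+a^2,\quad \Delta_w=w^2+a^2,\quad \xi=\sqrt{M^2-a^2},\quad r_\pm=M\pm\xi,\nonumber\\
P(x)=Ex^2+P_0,\quad P_0=a^2E-aL,\quad K=Q+(L-aE)^2,\quad \eps=1-E^2.\nonumber
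\end{gather}
With a dot for the derivative in Mino time, $d\lambda=d\tau/\Sigma$~\cite{Mino}, geodesics obey
\begin{gather}
\dot r^2=V_r\equiv P(r)^2-\Delta_r(r^2+K),\qquad \dot w^2=P(w)^2-\Delta_w(w^2+K),\nonumber\\
\dot\phi=aP(r)/\Delta_r-aP(w)/\Delta_w.\label{geo}
\end{gather}
We consider generic bound orbits: $\eps>0$, $L\neq0$, $Q>0$, and $r$ oscillates between simple roots $r_1>r_2>r_+$ of $V_r$. Since $V_r(r_\pm)\ge0>V_r(0)$, the other two roots satisfy $r_2>r_3\ge r_+>r_-\ge r_4>0$. The polar equation reads $\dot z^2=V_z\equiv a^2\eps(z_-^2-z^2)(z_+^2-z^2)$, with $0<z_-<1<z_+$.

The angles $q_r,q_\theta,q_\phi$ advance at constant rates $\Upsilon_r,\Upsilon_\theta,\Upsilon_\phi$, which are complete elliptic integrals~\cite{FujitaHikida}. We put $q_r=0$ at apoapsis and $q_\theta=0$ at the ascending node. Then $\phi=q_\phi+\Delta\phi_r(q_r)+\Delta\phi_\theta(q_\theta)$, with periodic functions that vanish at zero. Let $\Upsilon_\phi^\theta$ be the mean of $-aP(w)/\Delta_w$. The resonance condition, and the one further frequency that we need, are
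\begin{equation}
n\Upsilon_r+k\Upsilon_\theta+m\Upsilon_\phi=0,\qquad \nu\equiv k\Upsilon_\theta+m\Upsilon_\phi^\theta.\label{res}
\end{equation}
The triple $(n,k,m)$ is nonzero but need not be coprime.

A static perturbation $h_{\mu\nu}$ adds $\mathcal H^{(1)}=-\frac12\Sigma h_{\mu\nu}u^\mu u^\nu$ to the Mino-time Hamiltonian $\frac12\Sigma(g^{\mu\nu}u_\mu u_\nu+1)$. Denote by $H_{nkm}$ its Fourier coefficient at $e^{iq}$, where $q=nq_r+kq_\theta+mq_\phi$. A total $\lambda$-derivative does not contribute to $H_{nkm}$ at resonance, so $H_{nkm}$ is invariant under static gauge transformations. The function $K/2$ generates the polar part of the motion, and hence
\begin{equation}
\dot L=-\partial_{q_\phi}\mathcal H^{(1)},\qquad \dot K=-2(\Upsilon_\theta\partial_{q_\theta}+\Upsilon^\theta_\phi\partial_{q_\phi})\mathcal H^{(1)}.\nonumber
\end{equation}
As in Refs.~\cite{GKT,PaperI}, we integrate across the resonance by stationary phase, with $q=q_0+\frac12\alpha_0t^2$ prescribed by radiation reaction. For a coprime triple this gives
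\begin{gather}
\Delta E=0,\qquad \Delta L=m\mathcal J,\qquad \Delta Q=2[\nu-m(L-aE)]\mathcal J,\label{jump}\\
\mathcal J=-\frac{i}{\Gamma}\sum_{s\neq0}sH_{sn,sk,sm}\sqrt{\frac{2\pi}{|s\alpha_0|}}\;e^{isq_0+i\pi\sgn(s\alpha_0)/4},\nonumber
\end{gather}
where $\Gamma$ is the mean of $dt/d\lambda$. The ratio $\Delta Q/\Delta L$ is the relation of Ref.~\cite{GKT}. Our task is to find $H_{nkm}$.

To describe the tide, we replace $\phi$ by
\begin{equation}
\psi=\phi+\frac{a}{2\xi}\ln\frac{r-r_+}{r-r_-}-i\ln\cot\frac\theta2,\nonumber
\end{equation}
and introduce the momenta
\begin{equation}
A=\frac{\dot r+P(r)}{\Delta_r},\qquad B=\frac{\dot w+P(w)}{\Delta_w},\qquad D=A-B,\qquad\text{so that}\quad \dot\psi=aD.\nonumber
\end{equation}
Subscripts on $\Phi$ and $\chi$ below denote partial derivatives in the coordinates $(r,w,\psi)$. The static Teukolsky equation~\cite{Teukolsky} for the Hertz potential $\Phi$ is
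\begin{equation}
\Delta_r\Phi_{rr}-\Delta_w\Phi_{ww}+2a\chi_\psi-2(r-M)\Phi_r+2w\Phi_w=0,\qquad \chi\equiv\Phi_r+\Phi_w.\label{teuk}
\end{equation}
The metric reconstructed from $\Phi$ in the outgoing radiation gauge is given by (\ref{appA})
\begin{gather}
W\equiv-2\Sigma h_{\mu\nu}u^\mu u^\nu=\frac{\zeta}{\bar\zeta}\,\Phi^{(2)}+\frac{2D}{\bar\zeta}\,\Phi^{(1)}-\frac{2\zeta AB}{\bar\zeta^2}\,\chi,\label{W}\\
\Phi^{(1)}=B\Phi_r+A\Phi_w,\qquad \Phi^{(2)}=B^2\Phi_{rr}+2AB\Phi_{rw}+A^2\Phi_{ww}.\nonumber
\end{gather}
The tidal modes, regular on the axis and on the future horizon, are $\Phi=R(r)S(w)e^{im\psi}$ with $\ell\ge\max(2,|m|)$ and separation constant $(\ell-1)(\ell+2)$~\cite{LCF,Cocco}. Both factors are polynomials of degree $\ell+2$, which we take monic:
\begin{gather}
S=\frac{(\ell+2)!}{(2\ell)!}\frac{d^{\ell-2}}{dw^{\ell-2}}\left[(w-ia)^{\ell+m}(w+ia)^{\ell-m}\right],\qquad R=\sum_{j=0}^{\ell+2}R_j(r-M)^j,\label{modes}\\
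(\ell+2-j)(\ell-1+j)R_j=2iam(j+1)R_{j+1}-\xi^2(j+1)(j+2)R_{j+2}.\nonumber
\end{gather}
For $m=0$, $R$ is proportional to $d^{\ell-2}\Delta_r^\ell/dr^{\ell-2}$. By a static tide we mean a finite sum $h=\sum(c_{\ell m}h^{\ell m}+\text{c.c.})$ of these modes.

Complex conjugation of $W_{\ell,-m}$ gives $W_{\ell m}$ at the reflected point $(-w,-\dot w)$, that is, at $q_\theta+\pi$. Therefore, if $\widehat W_{\ell m}$ is the coefficient of $e^{iq}$ in $W_{\ell m}$,
\begin{equation}
H_{nkm}=\sum_\ell C^\pm_{\ell m}\widehat W_{\ell m},\qquad C^\pm_{\ell m}=\tfrac14\left[c_{\ell m}\pm(-1)^{\ell+m}\bar c_{\ell,-m}\right],\label{parity}
\end{equation}
where $\pm$ is the sign of $(-1)^{\ell+m+k}$. The $C^+_{\ell m}$ are the electric moments and the $C^-_{\ell m}$ the magnetic ones. To fix the normalization, put $u=\partial_t$ in Eq.~\eqref{W} and take $r$ large. The leading term of each mode in the Newtonian potential $-h_{tt}/2$ is
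\begin{equation}
C^+_{\ell m}r^\ell S''e^{im\psi}\to C^+_{\ell m}\frac{(\ell+2)!(\ell-m)!}{(2\ell)!}(2iar)^\ell P_\ell^m(z)e^{im\phi}.\label{norm}
\end{equation}

\section{Separation of the interaction Hamiltonian}

The factors $1/\bar\zeta$ in Eq.~\eqref{W} couple the radial and polar motions. We now remove them by a total derivative. Define $N_{AB}=AB-E(A+B)+1$, and likewise $N_{AA}$ and $N_{BB}$. Equation~\eqref{geo} gives
\begin{equation}
\Delta_rA^2-2P(r)A+r^2+K=0,\quad \dot r=\Delta_rA-P(r),\quad \dot A=MA^2-rN_{AA},\label{curve}
\end{equation}
where the last relation is the derivative of the first. The pair $(w,B)$ obeys the same equations with $M=0$. Subtracting the two quadratic constraints, and using $P(r)-P(w)=E\Sigma$ and $\Delta_r-\Delta_w=\Sigma-2Mr$, we find
\begin{align}
2D\dot r&=\Delta_rD^2+2MrB^2-\Sigma N_{BB},\nonumber\\
2D\dot w&=-\Delta_wD^2+2MrA^2-\Sigma N_{AA},\label{ids}\\
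D(\dot r+\dot w)&=M(\zeta+\bar\zeta)AB-\Sigma N_{AB}.\nonumber
\end{align}
The equations for $\dot A$ and $\dot B$ give
\begin{equation}
\dot D+\zeta N_{AB}-MAB=-D\,[(r-M)A+wB-E\bar\zeta].\nonumber
\end{equation}
The last two relations show that the double pole cancels in the following combination:
\begin{multline}
\bar\zeta\left[MW-2\frac{d}{d\lambda}\frac{D\chi}{\bar\zeta}\right]=M\zeta\Phi^{(2)}+2MD\Phi^{(1)}\\
+2D[(r-M)A+wB-E\bar\zeta]\chi-2D(\dot r\chi_r+\dot w\chi_w+aD\chi_\psi).\nonumber
\end{multline}
Add $D^2$ times Eq.~\eqref{teuk} to the right-hand side. The $\chi_\psi$ terms cancel. By Eq.~\eqref{ids}, the coefficient of $\Phi_{rr}$ becomes
\begin{equation}
M\zeta B^2-2D\dot r+\Delta_rD^2=\bar\zeta(\zeta N_{BB}-MB^2),\nonumber
\end{equation}
and those of $\Phi_{rw}$ and $\Phi_{ww}$ factor in the same way. The coefficients of $\Phi_r$ and $\Phi_w$ are $2D\bar\zeta(B-E)$ and $2D\bar\zeta(A-E)$. Dividing by $\bar\zeta$, we obtain
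\begin{align}
MW={}&2\frac{d}{d\lambda}\frac{D\chi}{\bar\zeta}+\mathcal P,\nonumber\\
\mathcal P={}&(\zeta N_{BB}-MB^2)\Phi_{rr}+2(\zeta N_{AB}-MAB)\Phi_{rw}+(\zeta N_{AA}-MA^2)\Phi_{ww}\nonumber\\
&+2D[(B-E)\Phi_r+(A-E)\Phi_w].\label{P}
\end{align}
The function $D\chi/\bar\zeta$ is smooth on the orbital torus, so only $\mathcal P$ contributes at resonance. For a tidal mode, $e^{-im\psi}\mathcal P$ is a polynomial:
\begin{equation}
e^{-im\psi}\mathcal P=\sum_{j,j'=0}^{\ell+3}\ \sum_{l,l'=0}^{2}p^{\ell m}_{jlj'l'}\;r^jA^l\,w^{j'}B^{l'}.\label{coef}
\end{equation}
Equation~\eqref{P} also has a property that will be essential. Each polar factor in it has the form $w^jB^lS^{(s)}$ with $l+s\le2$, where $S^{(s)}$ is the $s$th derivative. Each radial factor has the form $r^jA^lR^{(s)}$ with $l+s\le2$.

The phase also factorizes, $e^{im\psi-iq}=\mathcal W_r\mathcal W_\theta$, with
\begin{equation}
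\mathcal W_r=e^{im\Delta\phi_r-inq_r}\Big(\frac{r-r_+}{r-r_-}\Big)^{iam/2\xi},\qquad \mathcal W_\theta=e^{im\Delta\phi_\theta-ikq_\theta}\cot^m\frac\theta2.\nonumber
\end{equation}
Using Eq.~\eqref{res}, these weights satisfy
\begin{equation}
\dot{\mathcal W}_r=(\kappa A+\sigma)\mathcal W_r,\qquad \dot{\mathcal W}_\theta=-(\kappa B+\sigma)\mathcal W_\theta,\qquad \kappa=iam,\quad\sigma=i\nu.\label{weights}
\end{equation}
We write $\av f_r$ for the mean of $f\mathcal W_r$ over $q_r$, and $\av f_\theta$ for the mean of $f\mathcal W_\theta$ over $q_\theta$. Then $M\widehat W_{\ell m}$ is a finite sum of products $\av f_r\av g_\theta$.

\section{Evaluation of the radial and polar averages}

We begin with a recursion. Let $X_j,Y_j,Z_j$ be the averages of $r^j,r^jA,r^jA^2$, and call this triple level $j$. Every polynomial $f(r,A)$ satisfies $\av{\dot f+(\kappa A+\sigma)f}_r=0$. Taking $f=r^j$ and $f=r^jA$, and using Eq.~\eqref{curve}, we get for $j\ge0$
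\begin{align}
j(Y_{j+1}-EX_{j+1})={}&(2jM-\kappa)Y_j-\sigma X_j-j(a^2Y_{j-1}-P_0X_{j-1}),\label{R1}\\
Z_{j+1}={}&(j+2)EY_{j+1}-(j+1)X_{j+1}+(M+\kappa)Z_j\nonumber\\
&+\sigma Y_j+j(P_0Y_{j-1}-KX_{j-1}).\label{R2}
\end{align}
The constraint in Eq.~\eqref{curve}, multiplied by $r^{j-1}$, gives for $j\ge1$
\begin{equation}
Z_{j+1}=2EY_{j+1}-X_{j+1}+2MZ_j-a^2Z_{j-1}+2P_0Y_{j-1}-KX_{j-1}.\label{R3}
\end{equation}
The difference of the last two equations fixes $j(X_{j+1}-EY_{j+1})$. Since $1-E^2\neq0$, levels 0 and 1 determine all higher levels. The polar averages obey the same recursion with $(M,\kappa,\sigma)\to(0,-\kappa,-\sigma)$.

To find the initial data, we continue to complex $\lambda$. The solutions $r(\lambda)$ and $w(\lambda)$ are elliptic functions of order two~\cite{FujitaHikida}. Each has a real period $\Lambda=2\pi/\Upsilon$ and an imaginary period $2iT$. We need the following elliptic integrals of the first kind:
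\begin{gather}
T_r=\int_{r_3}^{r_2}\!\frac{dr}{\sqrt{-V_r}},\quad T_4=\int_{-\infty}^{r_4}\!\frac{dr}{\sqrt{-V_r}},\quad \vartheta_\pm=\Upsilon_r\sgn P(r_\pm)\int_{r_4}^{r_\pm}\!\frac{dr}{\sqrt{V_r}},\nonumber\\
T_\theta=\int_{z_-}^{z_+}\!\frac{dz}{\sqrt{-V_z}},\quad T_1=\int_{1}^{z_+}\!\frac{dz}{\sqrt{-V_z}},\qquad \eta=\Upsilon_rT_r,\quad\eta_4=\Upsilon_rT_4,\nonumber
\end{gather}
with $\sgn0=1$. Suppose that $F$ is meromorphic, is regular on the real axis, has period $\Lambda$, and satisfies $F(\lambda+2iT)=e^{2\Xi}F(\lambda)$. Integration around a period cell in $0<\operatorname{Im}\lambda<2T$ gives
\begin{equation}
\frac1\Lambda\int_0^\Lambda F\,d\lambda=-\frac{i\Upsilon e^{-\Xi}}{2\sinh\Xi}\sum\Res F.\label{contour}
\end{equation}

At a pole $\lambda_p$ of $r$, Eq.~\eqref{geo} gives $r\simeq\pm i\eps^{-1/2}/(\lambda-\lambda_p)$, while $A$ tends to the finite value $A_\pm=E\pm i\sqrt\eps$. We call these poles of type $\pm$. The residue of a derivative vanishes, so the numbers $\Res[r^jA^l\mathcal W_r]/\mathcal W_r(\lambda_p)$ also satisfy Eqs.~\eqref{R1}--\eqref{R3}. Their level 0 is zero, and their level 1 is
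\begin{equation}
\pm i\eps^{-1/2}\,v_\pm,\qquad v_\pm=(1,A_\pm,A_\pm^2).\label{local}
\end{equation}
The same statements hold for $(w,B)$.

Consider first the polar motion. The function $w$ has a pole of type $+$ at $iT_\theta$ and one of type $-$ at $\Lambda_\theta/2+iT_\theta$. The only poles of $B$ lie where $w=\pm ia$ and $\dot w=P(w)=-aL$. They are simple, with residues $\pm1/(ia)$, and are located at
\begin{equation}
\lambda_{\rm N}=\tfrac14\Lambda_\theta+i(T_\theta+T_1\sgn L),\qquad \lambda_{\rm S}=\tfrac34\Lambda_\theta+i(T_\theta-T_1\sgn L).\nonumber
\end{equation}
By Eq.~\eqref{weights}, $\mathcal W_\theta$ is meromorphic and has order $\mp m$ at these points. By Eq.~\eqref{modes}, $S^{(s)}$ has order at least $2\pm m-s$ there. The product $w^jB^lS^{(s)}\mathcal W_\theta$ thus has order at least $2-l-s\ge0$. Hence only the two poles of $w$ contribute to Eq.~\eqref{contour} for the polar factors of $\mathcal P$.

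It remains to evaluate $\mathcal W_\theta$ at those poles. The logarithmic derivative $\Omega=\dot{\mathcal W}_\theta/\mathcal W_\theta$ is elliptic, and its integral over the real period is $-2\pi ik$. Integrating $\lambda\Omega$ around the period cell gives
\begin{equation}
\Lambda_\theta\int_0^{2iT_\theta}\Omega\,d\lambda-2iT_\theta(-2\pi ik)=2\pi im(\lambda_{\rm S}-\lambda_{\rm N}).\nonumber
\end{equation}
The integral on the left therefore equals $2\Xi$, where
\begin{equation}
\Xi=\Upsilon_\theta(kT_\theta+mT_1\sgn L)+\tfrac{i\pi}{2}m.\label{Xi}
\end{equation}
On the line $\lambda=iy$, $w$ is real. It runs from $0$ to $-\infty$ and then from $+\infty$ to $0$, and
\begin{equation}
\Omega\,d\lambda=-iam\,dw/\Delta_w+[\nu+amP(w)/\Delta_w]\,dy.\nonumber
\end{equation}
The two halves contribute equally and $\mathcal W_\theta(0)=1$, so $\mathcal W_\theta(iT_\theta)=e^\Xi$. On the line $\lambda=\Lambda_\theta/2+iy$, the starting value is $(-1)^k$ and $w$ has the opposite sign. The value at the second pole is therefore $(-1)^{k+m}e^\Xi$. Combining Eqs.~\eqref{contour} and \eqref{local}, we may compute the average of every polar factor of $\mathcal P$ from the recursion with
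\begin{equation}
\text{level }0=0,\qquad \text{level }1=\frac{\Upsilon_\theta}{2\sqrt\eps\,\sinh\Xi}\left[v_+-(-1)^{k+m}v_-\right].\label{polar}
\end{equation}

Since $0<T_1<T_\theta$, the denominator can vanish only if $m$ is even and $0<|k|<|m|$. This never happens for the electric quadrupole. The ratio $T_1/T_\theta$ is analytic in $Q$ and tends to zero as $Q\to0$, so such zeros are isolated in $Q$. The polar averages are continuous, and at these points they are the limits of our expression, with $\nu$ defined by Eq.~\eqref{res}.

We turn to the radial motion. The function $r$ has poles of type $\pm$ at $i(T_r\pm T_4)$. On the line $\operatorname{Im}\lambda=T_r$ it oscillates between $r_4$ and $r_3$, and so it crosses both horizons. The only poles of $A$ lie where $r=r_\pm$ and $\dot r=P(r_\pm)$. They are located at $iT_r+\vartheta_\pm/\Upsilon_r$ and are simple, with residues $\pm1/\xi$.

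If $m=0$, then $n\neq0$, $\mathcal W_r=e^{-inq_r}$, and $R$ is divisible by $\Delta_r^2$. The factors $r^jA^lR^{(s)}$ with $l+s\le2$ are then regular at the poles of $A$. Equation~\eqref{contour}, with $n\eta$ in place of $\Xi$, shows that their averages follow from the recursion with
\begin{equation}
\text{level }0=0,\qquad \text{level }1=\frac{\Upsilon_r}{2\sqrt\eps\,\sinh n\eta}\left[e^{n\eta_4}v_+-e^{-n\eta_4}v_-\right].\label{rad0}
\end{equation}

If $m\neq0$, the poles of $A$ are branch points of $\mathcal W_r$, and we proceed differently. Equations~\eqref{R1}--\eqref{R3} with $j=0,1$ imply $Y_0=-\sigma X_0/\kappa$ and
\begin{align}
(\xi^2+a^2m^2)Z_0={}&-\eps X_2+(E\kappa+\sigma)Y_1+(M-\kappa-E\sigma)X_1+EP_0X_0\nonumber\\
&+[(\kappa-M)\sigma-P_0-Ea^2]Y_0,\label{Z0}
\end{align}
and Eq.~\eqref{R2} with $j=0$ gives $Z_1$. All radial averages are thus fixed by the four numbers $X_0,X_1,X_2,Y_1$, which do not depend on $\ell$.

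To evaluate these, let $[f]_j$ be the ordinary Fourier coefficient of $f$ at $e^{ijq_r}$. The constant term in the Laurent series of $r$ at its poles is $M/2\eps$. For $j\neq0$, Eq.~\eqref{contour} then gives
\begin{align}
[r]_j&=\frac{\Upsilon_r\sinh j\eta_4}{\sqrt\eps\,\sinh j\eta},\qquad
[r^2]_j=\frac{\Upsilon_r}{\eps\sinh j\eta}\Big(j\Upsilon_r\cosh j\eta_4+\frac{M}{\sqrt\eps}\sinh j\eta_4\Big),\nonumber\\
[rA]_j&=E[r]_j+\frac{i\Upsilon_r}{\sinh j\eta}\Big(\cosh j\eta_4-\frac{r_+e^{-ij\vartheta_+}-r_-e^{-ij\vartheta_-}}{2\xi}\Big),\label{four}\\
[A]_j&=-\frac{i\Upsilon_r}{2\xi\sinh j\eta}\big(e^{-ij\vartheta_+}-e^{-ij\vartheta_-}\big).\nonumber
\end{align}
The means $[r]_0$, $[r^2]_0$ and $[rA]_0=[rP/\Delta_r]_0$ are complete elliptic integrals of the kind listed in Ref.~\cite{FujitaHikida}. Integrating Eq.~\eqref{weights} with the last line of Eq.~\eqref{four}, we find
\begin{gather}
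\mathcal W_re^{inq_r}=\exp\sum_{j\in\mathbb Z}\gamma_je^{ijq_r}=e^{\gamma_0}\left[\frac{\theta_4\big((q_r-\vartheta_+)/2\big)}{\theta_4\big((q_r-\vartheta_-)/2\big)}\right]^{iam/\xi}\equiv\sum_{s\in\mathbb Z}b_se^{isq_r},\label{theta}\\
\gamma_{j\neq0}=-\frac{\kappa\,(e^{-ij\vartheta_+}-e^{-ij\vartheta_-})}{2\xi j\sinh j\eta},\qquad \gamma_0=\frac{\kappa}{2\xi}\ln\frac{r_1-r_+}{r_1-r_-}-\sum_{j\neq0}\gamma_j,\nonumber
\end{gather}
where the theta function has nome $e^{-\eta}$. The constant $\gamma_0$ is imaginary and is fixed by the value at apoapsis. Exponentiating the positive and negative frequencies separately yields
\begin{equation}
b_s=e^{\gamma_0}\!\!\sum_{j\ge\max(0,-s)}\!\!g^+_{s+j}\,g^-_j,\qquad g_0^\pm=1,\qquad jg^\pm_j=\sum_{l=1}^jl\,\gamma_{\pm l}\,g^\pm_{j-l}.\nonumber
\end{equation}
The four numbers are therefore
\begin{equation}
X_0=b_n,\qquad (X_1,X_2,Y_1)=\sum_{s\in\mathbb Z}b_s\big([r]_{n-s},\,[r^2]_{n-s},\,[rA]_{n-s}\big).\label{masters}
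\end{equation}

These series converge geometrically. Up to a constant, $\theta_4(x/2)$ is the product of the factors $1-e^{-(2j+1)\eta\pm ix}$ over $j\ge0$ and both signs. Since $|\arg(1-y)|\le\frac\pi2|y|$ for $|y|<1$, its argument is at most $\frac\pi2\coth\eta$ in modulus on the strip $|\operatorname{Im}x|<\eta$. Shifting the Fourier contour to the edge of the strip gives
\begin{equation}
|b_s|\le C e^{-|s|\eta},\qquad C=\exp(\pi a|m|\coth\eta/\xi).\label{bound}
\end{equation}
The same argument gives $|g_j^\pm|\le Ce^{-j\eta}$. Truncating Eq.~\eqref{masters} at $|s|\le N$ leaves an error of at most $2C\max|f|\,e^{-(N+1)\eta}/(1-e^{-\eta})$, for $f=r,r^2,rA$.

We can now state our main result. \emph{For $0<a<M$, any static tide, and any generic bound orbit on the resonance $n:k:m$,}
\begin{equation}
H_{nkm}=\frac1M\sum_\ell C^\pm_{\ell m}\sum_{j,j'=0}^{\ell+3}\ \sum_{l,l'=0}^2p^{\ell m}_{jlj'l'}\,I^r_{jl}\,I^\theta_{j'l'},\qquad \pm=(-1)^{\ell+m+k}.\label{main}
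\end{equation}
\emph{The coefficients $p$ are those of Eq.~\eqref{coef}, and in each sector $(I_{j0},I_{j1},I_{j2})$ is level $j$ of the recursion \eqref{R1}--\eqref{R3}. The polar recursion starts from Eq.~\eqref{polar}. The radial recursion starts from Eq.~\eqref{rad0} if $m=0$, and from the four numbers \eqref{masters} if $m\neq0$.} Equation~\eqref{jump} then gives all the jumps.

\section{Demonstration of the result and comparison with known limits}

We first work out the simplest case that the relation of Ref.~\cite{GKT} leaves open: an $m=0$ resonance in the electric quadrupole tide with potential $\frac12\mathcal Er^2P_2(z)$. Here $k$ is even, $R=\Delta_r^2$, $S=\Delta_w^2$, and Eq.~\eqref{norm} gives $C^+_{20}=-\mathcal E/16a^2$. As shown in~\ref{appB}, Eq.~\eqref{P} reduces to
\begin{equation}
H_{nk0}=\frac{\mathcal E}{4}\left[\av{z^2}_\theta\av{r^3(3r-4M)}_r+3a^2\av{z^4}_\theta\av{(r-M)^2}_r\right].\label{quad}
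\end{equation}
Let $G=Q+L^2+a^2\eps$. The recursion gives
\begin{gather}
\av{z^2}_\theta=-\frac{\nu\Upsilon_\theta}{a^2\eps\sinh\nu T_\theta},\qquad 6\eps a^2\av{z^4}_\theta=(4G-\nu^2)\av{z^2}_\theta,\nonumber\\
2\eps X_3=3MX_2+(\nu^2-G)X_1,\qquad 6\eps X_4=10MX_3+(\nu^2-4G)X_2+6MKX_1,\nonumber
\end{gather}
so that
\begin{equation}
H_{nk0}=\frac{\mathcal EM}{4\eps}\av{z^2}_\theta\left[(1+4E^2)X_3+(\nu^2+3K-4G)X_1\right].\label{quad2}
\end{equation}
Inserting Eq.~\eqref{four} with $n\Upsilon_r=-\nu$, we arrive at
\begin{multline}
H_{nk0}=-\frac{\mathcal EM\nu\Upsilon_r\Upsilon_\theta}{8a^2\eps^{7/2}\sinh\nu T_r\,\sinh\nu T_\theta}\bigg\{\frac{3M\nu}{\sqrt\eps}(1+4E^2)\cosh\nu T_4\\
+\Big[(1+4E^2)\Big(\frac{3M^2}{\eps}+\nu^2-G\Big)+2\eps(\nu^2+3K-4G)\Big]\sinh\nu T_4\bigg\}.\label{closed}
\end{multline}
This one formula covers every $m=0$ quadrupolar resonance of this tide, at any spin, eccentricity and inclination.

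We now check the result in three limits. The first is $a\to0$, where the tide is known in the Regge--Wheeler gauge~\cite{TP}. There $h_{tt}$, $h_{rr}$ and the angular part are $-\mathcal EP_2$ times $(r-2M)^2$, $r^2$ and $r^2(r^2-2M^2)$ times the unit-sphere metric, respectively. Hence
\begin{equation}
\mathcal H^{(1)}=\tfrac12\mathcal EP_2\left[(2E^2-1)r^4+2Mr^3+2MKr-2M^2K\right].\nonumber
\end{equation}
Only $k=\pm2$ contributes, with $\nu^2=4K$. Averaging $d^2(r^2)/d\lambda^2$ gives $6MKX_1=6\eps X_4-10MX_3$. The coefficient is then $\frac14\mathcal E\av{z^2}_\theta(3X_4-4MX_3)$, in agreement with Eq.~\eqref{quad}. This comparison uses a different gauge and does not rely on Eq.~\eqref{P}.

The second is the Newtonian limit, with $k=-n=2$, semi-latus rectum $p$, eccentricity $e$ and inclination $\iota$. We have $M/\eps=p/(1-e^2)$, $X_3=\frac32e^2p^3(1-e^2)^{-5/2}$, $\av{z^2}_\theta=-\frac14\sin^2\iota$ and $\Gamma=p^2(1-e^2)^{-3/2}$. Equation~\eqref{quad2} gives
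\begin{equation}
\frac{2H_{-2,2,0}\cos q}{\Gamma}=-\frac{15}{16}\,\mathcal E\,\frac{p^2e^2}{(1-e^2)^2}\sin^2\!\iota\,\cos2\omega,\nonumber
\end{equation}
where $\omega$ is the argument of periapsis. This is the resonant term of the Kozai--Lidov Hamiltonian~\cite{Kozai}.

The third tests the dependence on $m$. For $m=1$ and $L>0$, the product $(w-ia)\mathcal W_\theta$ is regular at $\lambda_{\rm N}$ and $\lambda_{\rm S}$, so Eq.~\eqref{polar} applies to it. For even $k$, the $k$th Fourier coefficient of $\sin\theta\,e^{i\Delta\phi_\theta}$ is therefore
\begin{equation}
\frac{\Upsilon_\theta}{a\sqrt\eps\,\cosh[\Upsilon_\theta(kT_\theta+T_1)]}.\nonumber
\end{equation}
As $a\to0$, we have $\Upsilon_\theta/(a\sqrt\eps)\simeq z_+\to\infty$, $\Upsilon_\theta T_\theta\simeq\ln(4z_+/\sin\iota)$ and $\Upsilon_\theta T_1\simeq\ln[4z_+/(1+\cos\iota)]$. The coefficient tends to $\cos^2(\iota/2)$ for $k=0$, to $\sin^2(\iota/2)$ for $k=-2$, and to zero otherwise. These are the values for an inclined great circle.

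\section{Discussion}

The relation of Ref.~\cite{GKT} reduces the jumps at a resonance to one unknown amplitude. Equation~\eqref{main} supplies that amplitude for all static vacuum tides of a Kerr black hole, including the $m=0$ resonances. It also covers magnetic tides, multipoles with $|m|>2$, and the even harmonics of resonances with odd $k+m$, whose amplitudes were left for future work in Ref.~\cite{GKT}. For $m\neq0$, once four radial numbers are known, each further multipole costs only algebra.

The expression for $m\neq0$ is not a finite closed form, because it contains the Fourier coefficients of Eq.~\eqref{theta}. Such integrals of complex powers of theta functions are of Riemann--Wirtinger type, and their reduction to a finite basis is a general feature of twisted cohomology~\cite{MW}. We do not claim that four is the smallest possible number. The checks above are analytic; we have not compared Eq.~\eqref{main} numerically with the data of Refs.~\cite{PaperII,Survey}.

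Equation~\eqref{main} is exact at first order in the tide. Converting it into jumps through Eq.~\eqref{jump} assumes, as in earlier work, that radiation reaction dominates the passage through the resonance. When it does not, $H_{nkm}$ is still the input to the resonant Hamiltonian of Ref.~\cite{Pan}. Our evaluation also requires a static vacuum perturbation, whereas the ratio of Ref.~\cite{GKT} holds for any stationary one. At nonzero frequency the modes are no longer polynomials, and numerical methods such as those of Refs.~\cite{SH,SBH} remain necessary.

\appendix
\section{Explicit expression for the metric perturbation}\label{appA}

Let $\Psi$ solve the vacuum Teukolsky equation with spin weight $-2$. In the Kinnersley tetrad, the following tensor solves the linearized vacuum equations~\cite{Chrzanowski,Wald}:
\begin{align}
h_{\mu\nu}={}&(-l_\mu l_\nu O_1-m_\mu m_\nu O_2+l_{(\mu}m_{\nu)}O_3)\Psi,\nonumber\\
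O_1={}&(\partial_m+\bar\alpha+3\beta-\tau)(\partial_m+4\beta+3\tau),\qquad O_2=(\partial_l-\rho)(\partial_l+3\rho),\nonumber\\
O_3={}&(\partial_l+\bar\rho-\rho)(\partial_m+4\beta+3\tau)+(\partial_m-\bar\alpha+3\beta-\bar\pi-\tau)(\partial_l+3\rho).\nonumber
\end{align}
Here $\partial_l=l^\mu\partial_\mu$ and $\partial_m=m^\mu\partial_\mu$. With $\varsigma=ia\sin\theta$, the spin coefficients are
\begin{equation}
\rho=-\frac1\zeta,\quad\tau=-\frac{\varsigma}{\sqrt2\,\Sigma},\quad\pi=\frac{\varsigma}{\sqrt2\,\zeta^2},\quad\beta=\frac{\cot\theta}{2\sqrt2\,\bar\zeta},\quad\alpha=\pi-\bar\beta.\nonumber
\end{equation}
Setting $\mathcal L_s=\sqrt2\,\bar\zeta\partial_m+s\cot\theta$, we find
\begin{gather}
O_1=\frac{1}{2\bar\zeta^2}\Big(\mathcal L_1\mathcal L_2-\frac{2\varsigma}{\zeta}\mathcal L_2\Big),\qquad O_2=\partial_l^2-\frac2\zeta\partial_l,\nonumber\\
O_3=\frac{\sqrt2}{\bar\zeta}\Big[\partial_l\mathcal L_2-\Big(\frac1\zeta+\frac1{\bar\zeta}\Big)\mathcal L_2+\varsigma\Big(\frac1{\bar\zeta}-\frac1\zeta\Big)\partial_l\Big].\nonumber
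\end{gather}
The isometry $(t,\phi)\to(-t,-\phi)$ maps this solution to one in the outgoing radiation gauge. On static fields it gives
\begin{equation}
\partial_l\to\partial_r,\qquad\mathcal L_0\to-\varsigma\partial_w,\qquad l\cdot u\to A,\qquad m\cdot u\to\frac{\varsigma B}{\sqrt2\,\bar\zeta}.\nonumber
\end{equation}
Writing $\Psi=\Phi/\varsigma^2$, we have $\mathcal L_2\Psi\to-\Phi_w/\varsigma$ and $\mathcal L_1\mathcal L_2\Psi\to\Phi_{ww}$. Substitution yields Eq.~\eqref{W}, and the Teukolsky equation becomes Eq.~\eqref{teuk}. Since $A$ is the component $u_r$ in ingoing Kerr coordinates, a polynomial $R$ makes $h_{\mu\nu}$ regular on the future horizon.

\section{Explicit reduction of the axisymmetric quadrupole}\label{appB}

Let $y=r-M$, $f=2E^2-1$ and $\varrho=2EM^2-aL$. In Eq.~\eqref{P} with $\Phi=\Delta_r^2\Delta_w^2$, substitute
\begin{equation}
\Delta_r(A-E)=\dot r+\varrho+2EMy,\qquad\Delta_w(B-E)=\dot w-aL,\nonumber
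\end{equation}
and eliminate $\dot r^2$ and $\dot w^2$ by Eq.~\eqref{geo}. The terms with a single velocity have the form $c_1\dot r+c_2\dot w$ with $\partial_wc_1=\partial_rc_2$, so they are a total derivative.

Below, $\simeq$ denotes equality up to terms with no resonant $(n,k)$ harmonic. These are total derivatives, functions of one sector only, and terms odd under $(w,\dot w)\to(-w,-\dot w)$. The terms containing $\dot r\dot w$ are
\begin{equation}
\left[24(y^2w-yw^2)+8a^2y+8\xi^2w\right]\dot r\dot w\simeq-4(y^3+\xi^2y)\frac{d^2(w^2)}{d\lambda^2},\nonumber
\end{equation}
and $d^2(w^2)/d\lambda^2=-6\eps w^4-4Gw^2+\text{const}$. Collecting all terms,
\begin{align}
\mathcal P\simeq{}&12w^4(4\eps\xi^2y-Mfy^2)+w^2\big[12Mfy^4+(16\eps a^2+24M^2f+48E^2M^2)y^3\nonumber\\
&+(144E^2M^3-24Mfa^2)y^2+\big(24(G+M^2)\xi^2+48EM^2\varrho\big)y\big].\nonumber
\end{align}
The combinations $F_j=w^2\,d^2(y^j)/d\lambda^2-y^j\,d^2(w^2)/d\lambda^2$ are total derivatives. Omitting functions of one sector, they are
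\begin{align}
F_1&=6\eps yw^4+w^2\left[-2\eps y^3+3Mfy^2+(6E^2M^2+3G)y\right],\nonumber\\
F_2&=6\eps y^2w^4+w^2\left[-6\eps y^4+10Mfy^3+24E^2M^2y^2+6M(2E\varrho-f\xi^2)y\right].\nonumber
\end{align}
Subtracting $8\xi^2F_1+4MF_2$ and using $f+2\eps=1$, we obtain
\begin{equation}
\mathcal P\simeq4My^2w^2(3y^2-3w^2+8My+6M^2)\simeq4M\left[w^2r^3(3r-4M)-3y^2w^4\right].\nonumber
\end{equation}
With $w^2=-a^2z^2$ and Eq.~\eqref{parity}, this is Eq.~\eqref{quad}.

\end{document}
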